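\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Wd}{\mathbf{W}_{\mathrm d}}
\newcommand{\Wc}{\mathbf{W}_{\mathrm c}}
\newcommand{\hN}{\mathfrak{h}_N}
\newcommand{\AN}{\mathrm{A}_N}
\newcommand{\dN}{\mathrm{d}_N}
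\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{\large\bf NON-COLLIDING MARKOV CHAINS IN ARBITRARY SPACE-TIME ENVIRONMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the first collision of $N$ independent pure-birth, Bernoulli or geometric chains in an arbitrary inhomogeneous environment. We prove a two-term expansion of its tail, with an error constant depending only on $N$. For bounded environments this removes the averaging assumption of Assiotis and Nyamundanda and lowers their relative error, at best $(\log t)^{-1/4}$, to $t^{-1/2}$, and to $t^{-1}$ after an explicit correction. Both orders are optimal. For general pure-birth rates the leading order formula holds exactly under Feller's negligibility condition. Finally, we prove a dichotomy with no assumption on the parameters: either the chains avoid each other forever with positive probability, or conditioning them to do so gives the explicit Doob transform predicted by Assiotis.
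\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the first collision time $\TT$ of $N$ independent copies of an integrable inhomogeneous Markov chain on $\mathbb{Z}_+$. Theorem~\ref{thm:tail} gives its tail to second order, and Theorem~\ref{thm:dichotomy} describes conditioning on non-collision for every choice of parameters. We first recall what is known.

For Brownian motion and homogeneous random walks, the probability of staying ordered up to time $t$ decays like $t^{-N(N-1)/4}$, see \cite{Grabiner,EK,DW}. Exponential walks are treated in \cite{DF}, and chains attracted to Brownian motion in \cite{DZ}. For one walk on a half-line, non-identically distributed increments are handled under the Lindeberg condition in \cite{DSW}, and asymptotic expansions for identically distributed increments are obtained in \cite{DTW}.

The chains considered here come from the push-block particle systems of Assiotis \cite{As1,As2}. He found an explicit harmonic function $\hN$ and predicted that it governs the conditioned process. Assiotis and Nyamundanda \cite{AN} proved this by steepest descent, together with the leading order of $\PP(\TT>t)$, for uniformly bounded parameters whose inverse rates have a Ces\`aro limit. Their relative error is never smaller than a constant times $(\log t)^{-1/4}$. They raise the cases of unbounded, vanishing and random rates as open directions. Theirs is the closest work to ours and, to our knowledge, the best previous result for these models.

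A related literature concerns balls in bins with feedback. Among competing birth chains with rates $\lambda_n$, an eventual strict leader emerges if and only if $\sum_n\lambda_n^{-2}<\infty$, see \cite{OS,Iyer}. The continuous-time threshold in Theorem~\ref{thm:dichotomy} is therefore a familiar one. The new content is the behaviour of the tail and of the conditioned process on its divergent side.

\subsection{Space-time inhomogeneous Markov chains}

The models are those of \cite{AN}. Given rates $\lambda_n>0$, $n\in\mathbb{Z}_+=\{0,1,\dots\}$, set
\[
a_n=\lambda_n^{-1},\qquad H(y)=\sum_{n<y}a_n,\qquad \LL f(y)=\lambda_y\big(f(y+1)-f(y)\big).
\]
We regard $\LL$ as an upper triangular matrix, so products, inverses and exponentials can be computed on finite blocks.

\begin{definition}
In \emph{continuous time}, the chain $\mathscr{X}$ has kernel $P_t=e^{t\LL}$. In \emph{discrete time}, $P_t$ is the product of the kernels of the steps $s=0,\dots,t-1$. Step $s$ is either \emph{Bernoulli}, with kernel $I+\alpha_s\LL$, or \emph{geometric}, with kernel
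\[
(I-\beta_s\LL)^{-1}(y,z)=\frac{\mathbf 1_{\{y\le z\}}}{1+\beta_s\lambda_z}\prod_{n=y}^{z-1}\frac{\beta_s\lambda_n}{1+\beta_s\lambda_n}.
\]
Here $\alpha_s,\beta_s\ge0$. We put $\beta_s=0$ at Bernoulli steps, $\alpha_s=0$ at geometric steps, and $\alpha_s=\beta_s=0$ in continuous time. An \emph{environment} is a choice of parameters with $\sum_na_n=\infty$ and $\alpha_s\le a_n$ for all $s,n$.
\end{definition}

The last two conditions only say that the kernels are stochastic. For comparison, the assumptions of \cite{AN} amount to the following. We use them only where we say so.
\begin{itemize}
\item[\textbf{(A1)}] The rates $\lambda_n$ are bounded away from $0$ and $\infty$. In discrete time so are the numbers $\alpha_s+\beta_s$, and $\sup_s\alpha_s<\inf_na_n$.
\item[\textbf{(A2)}] $H(n)/n$ converges to some $\Lambda\in(0,\infty)$.
\end{itemize}

\subsection{Non-colliding process}

Let $\Wd^N\subset\mathbb{Z}_+^N$ and $\Wc^N\subset\mathbb{R}^N$ be the sets of strictly increasing vectors. Under $\PP_\bx$, $\bx\in\Wd^N$, the process $\mathbf X=(\mathscr X_1,\dots,\mathscr X_N)$ consists of independent copies of $\mathscr X$ started from $\bx$. The \emph{collision time} $\TT$ is the first time $t$ at which either $\mathbf X(t)\notin\Wd^N$, or a geometric step has just produced $\mathscr X_i(t)\ge\mathscr X_{i+1}(t-1)$ for some $i$. We write $Q_\bx(t)=\PP_\bx(\TT>t)$. This is positive, since all particles may jump at the Bernoulli steps with $\alpha_s>0$ and stay put otherwise.

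The Karlin--McGregor and Lindstr\"om--Gessel--Viennot formulae \cite{KM,GV} give
\begin{equation}\label{eq:KM}
\PP_\bx(\mathbf X(t)=\by,\ \TT>t)=\det\big(P_t(x_i,y_j)\big)_{i,j=1}^N,\qquad \bx,\by\in\Wd^N.
\end{equation}
Let $\mathfrak e_k(y)$ be the $k$-th elementary symmetric polynomial in $a_0,\dots,a_{y-1}$. As in \cite{As2,AN}, set
\[
\hN(\bx)=\det\big(\mathfrak e_{j-1}(x_i)\big)_{i,j=1}^N,\qquad \dN=\frac{N(N-1)}2,\qquad \AN=\frac1{N!}\prod_{i=1}^N\frac{\Gamma(1+i/2)}{\Gamma(3/2)}.
\]
Write $\varphi$ for the standard normal density and $\Delta(\bu)=\prod_{i<j}(u_j-u_i)$. By Mehta's integral \cite{Forrester}, $\AN^{-1}\Delta(\bu)\prod_j\varphi(u_j)$ is a probability density on $\Wc^N$. The corresponding law is $\mathrm{GOE}_N$.

\subsection{Main results}

Throughout this subsection $N\ge2$.

\begin{definition}[Centre and scale]
Let $m(t)=t$ in continuous time and $m(t)=\sum_{s<t}(\alpha_s+\beta_s)$ in discrete time. Define $Z(t)\in\mathbb Z_+$ and $\Sigma(t)>0$ by
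\[
H(Z(t))\le m(t)<H(Z(t)+1),\qquad \Sigma(t)^2=\sum_{n\le Z(t)}a_n^2+\sum_{s<t}(\beta_s^2-\alpha_s^2).
\]
\end{definition}

Lemma~\ref{lem:scale} shows that the last expression is positive, and that $\Sigma$ either is bounded or tends to infinity. The next condition says that no single relevant parameter is visible on the scale $\Sigma(t)$.

\begin{definition}[Regularity]
A pair $(t,\bx)$ is \emph{$\varepsilon$-regular} if the following numbers are all at most $\varepsilon\Sigma(t)$: the number $H(x_N)$, each $\beta_s$ with $s<t$, and each $a_n$ with $H(n)\le m(t)+\Sigma(t)/\varepsilon$.
\end{definition}

\begin{definition}[Correction term]
Let $\mathsf a(r)=a_n$ for $H(n)\le r<H(n+1)$, and $\mathsf a(r)=0$ for $r<0$. Let $\nu_N$ be the symmetric probability measure on $\mathbb R$ with density proportional to
\begin{equation}\label{eq:w}
w_N(u)=\varphi(u)^2\int_{\Wc^{N-2}}\Delta(\bz)\prod_{l=1}^{N-2}(u-z_l)^2\varphi(z_l)\,\dd\bz,
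\end{equation}
where $w_2=\varphi^2$. Set
\[
v_t(u)=\int_0^u\min\Big(1,\frac{\mathsf a(m(t)+r\Sigma(t))}{\Sigma(t)}\Big)\dd r,\qquad \Theta_N(t)=\int v_t\,\dd\nu_N .
\]
\end{definition}

Thus $\Theta_N(t)$ compares the environment just ahead of the centre with the environment just behind it. Our first main result is the following.

\begin{theorem}[Collision tail]\label{thm:tail}
There are $\varepsilon_N,C_N>0$, depending only on $N$, such that for every environment, every $\varepsilon\le\varepsilon_N$ and every $\varepsilon$-regular pair $(t,\bx)$,
\begin{equation}\label{eq:main}
\left|\frac{\PP_\bx(\TT>t)}{\AN\,\hN(\bx)\,\Sigma(t)^{-\dN}}-1+\frac{\dN}2\,\Theta_N(t)\right|\le C_N\varepsilon^2,\qquad |\Theta_N(t)|\le C_N\varepsilon .
\end{equation}
Moreover, put $U_j=(H(\mathscr X_j(t))-m(t))/\Sigma(t)$. Then for all $\mathbf r\in\mathbb R^N$,
\begin{equation}\label{eq:GOE}
\big|\PP_\bx(U_j\le r_j\ \forall j\mid\TT>t)-\mathrm{GOE}_N(u_j\le r_j\ \forall j)\big|\le C_N\varepsilon .
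\end{equation}
\end{theorem}

In the bounded setting this gives the optimal error, without \textbf{(A2)}.

\begin{cor}[Bounded environments]\label{cor:bounded}
Assume \textbf{(A1)}. Then $\Sigma(t)^2\asymp t$, $\Theta_N(t)=O(t^{-1/2})$ and, uniformly for $x_N=o(\sqrt t)$,
\[
\PP_\bx(\TT>t)=\AN\hN(\bx)\Sigma(t)^{-\dN}\Big(1-\frac{\dN}2\Theta_N(t)+O\Big(\frac{x_N^2}{t}\Big)\Big).
\]
Neither order can be improved. Namely, in continuous time:
\begin{enumerate}
\item[(a)] some environment satisfying \textbf{(A1)} and \textbf{(A2)} has $\limsup_{t}\sqrt t\,\Theta_N(t)>0$;
\item[(b)] under \textbf{(A1)} there is never a function $c$ such that $\PP_\bx(\TT>t)=\hN(\bx)c(t)(1+o(1/t))$ for every $\bx$.
\end{enumerate}
\end{cor}

\begin{remark}
The scale $\widetilde\Sigma$ of \cite{AN} is defined like $\Sigma$, with $Z(t)$ replaced by the integer $\mathscr Z(t)$ nearest to $m(t)/\Lambda$. The relative error there is $(1+\log\gamma(t)^{-1})^{-1/4}$, where $\gamma(t)\to0$ dominates both $|H(\mathscr Z+1)/(\mathscr Z+1)-\Lambda|$ and $\widetilde\Sigma^{-1/2}\asymp t^{-1/4}$. It follows that $|H(\mathscr Z+1)-m(t)|=O(\gamma(t)t)$, so $\widetilde\Sigma/\Sigma=1+O(\gamma(t))$. Hence Corollary~\ref{cor:bounded} gives the collision tail theorem of \cite{AN}, in its own normalisation, with relative error $O(\gamma(t))$.
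\end{remark}

For pure-birth chains we can say exactly when the leading order formula is true.

\begin{cor}[Range of validity]\label{cor:feller}
In continuous time, $\PP_\bx(\TT>t)\sim\AN\hN(\bx)\Sigma(t)^{-\dN}$ holds for every $\bx\in\Wd^N$ if and only if
\begin{equation}\label{eq:feller}
\sum_{n}\lambda_n^{-2}=\infty\qquad\text{and}\qquad \frac{\lambda_n^{-2}}{\sum_{k\le n}\lambda_k^{-2}}\longrightarrow0 .
\end{equation}
\end{cor}

Our second main result shows that $\hN$ retains its role when regularity fails. Let $\bo=(0,1,\dots,N-1)$ and $c_N(t)=Q_\bo(t)/\hN(\bo)$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Consider an arbitrary environment, in continuous or discrete time.
\begin{enumerate}
\item[(i)] Suppose $\Sigma(t)\to\infty$. Then $c_N(t)\to0$ and $\PP_\bx(\TT>t)\sim\hN(\bx)c_N(t)$ for every $\bx\in\Wd^N$. For each $r$, the law of $(\mathbf X(s):s\le r)$ under $\PP_\bx(\,\cdot\mid\TT>t)$ converges in total variation, as $t\to\infty$, to its law under the Doob transform
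\[
\frac{\hN(\mathbf X(r))}{\hN(\bx)}\mathbf 1_{\{\TT>r\}}\,\dd\PP_\bx .
\]
\item[(ii)] Suppose $\Sigma$ is bounded. Then $\PP_\bx(\TT=\infty)>0$ for every $\bx\in\Wd^N$, and this function of $\bx$ is not proportional to $\hN$.
\end{enumerate}
In continuous time, case (i) occurs exactly when $\sum_n\lambda_n^{-2}=\infty$.
\end{theorem}

Outside the regular regime we do not obtain closed-form asymptotics for $c_N(t)$. Lemma~\ref{lem:extremal} determines it up to a factor $N!$ in terms of one particle.

\subsection{Examples}

All three examples are in continuous time.

\begin{example}[Power rates]
Let $\lambda_n=(n+1)^p$ with $p\in(-\infty,1]$. If $p\le1/2$, then \eqref{eq:feller} holds, and
\[
\Sigma(t)^2\sim\frac{((1-p)t)^{(1-2p)/(1-p)}}{1-2p}\quad(p<1/2),\qquad \Sigma(t)^2\sim2\log t\quad(p=1/2).
\]
So the tail exponent varies continuously with $p$, and at $p=1/2$ the tail is asymptotic to $\AN\hN(\bx)(2\log t)^{-N(N-1)/4}$. For $1/2<p\le1$, which includes the Yule chain, Theorem~\ref{thm:dichotomy}(ii) applies.
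\end{example}

\begin{example}[Random rates]
Let the $a_n$ be independent and identically distributed. Theorem~\ref{thm:dichotomy}(i) applies to almost every realisation, with no moment assumption. If $\EE a_0^2<\infty$, then almost surely \eqref{eq:feller} holds and $\Sigma(t)^2\sim t\,\EE a_0^2/\EE a_0$.
\end{example}

\begin{example}[Deep traps]
For $\lambda_n=2^{-n}$, condition \eqref{eq:feller} fails, and so does the leading order formula. The conditioned process is still the Doob transform by $\hN$.
\end{example}

\subsection{Strategy of proof}

\textbf{Step 1: one particle.} By uniformisation, the tail sums of the rows of $\LL^kP_t$ are derivatives of the distribution function of a sum of independent variables. The classical Edgeworth method \cite[Chapter~XVI]{Feller} expands them near the centre. By total positivity such a row changes sign at most $k$ times. All $k$ changes occur near the centre, so the expansion extends to the whole line, whatever the distant environment is.

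\textbf{Step 2: the determinant.} As in \cite{EK,AN}, we insert one-particle estimates into \eqref{eq:KM}. Beforehand we extract the factor $\hN(\bx)$ exactly, using the interlacing weights of \cite{As1,As2}. Parity then removes every first order correction except $\Theta_N$.

\textbf{Step 3: irregular environments.} We encode the survival probabilities in a linear functional on alternating polynomials. If the $a_n$ are unbounded, permuting sites gives positivity constraints which leave only one possible limit for this functional. If the $a_n$ are bounded and the $\beta_s$ are not, a quantitative Rolle argument gives a smoothing inequality with the same consequence.

\paragraph*{Organisation of the paper.} Section~\ref{sec:kernel} treats one particle and Section~\ref{sec:KM} the killed semigroup. Section~\ref{sec:proofs} deduces the results stated above.

\section{Analysis of the Markov kernel}\label{sec:kernel}

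By \eqref{eq:KM}, every minor of $P_t$ is non-negative. Multiplication by a matrix with non-negative minors cannot increase the number of sign changes of a vector, zero entries being ignored \cite[Chapter~5]{Karlin}. Applying this to finite blocks gives the following fact.
\begin{itemize}
\item[\textbf{(VD)}] If a row vector $\mu$ is supported on $k+1$ sites, then $\mu P_t$ has at most $k$ sign changes.
\end{itemize}
For a polynomial $q$ we write $\mu_q=(q(\LL)P_t)(0,\cdot)$. This is a finite linear combination of rows of $P_t$. It is therefore summable, and its total mass is $q(0)$.

\subsection{Representation by independent summands}

Fix $\delta$ with $\sup_s\alpha_s\le\delta\le\inf_na_n$, taking $\delta=0$ in continuous time. Let $\mathrm{Geo}(b)$ be the geometric law on $\delta\mathbb Z_+$ with mean $b\ge0$, read as the exponential law when $\delta=0$. All the variables introduced next are independent.

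Let $\xi_n-\delta$ have law $\mathrm{Geo}(a_n-\delta)$. In continuous time put $M_t=t$. In discrete time let $M_t$ be a sum with one term for each step $s<t$. This term is $\{0,\delta\}$-valued with mean $\alpha_s$ for a Bernoulli step, and has law $\mathrm{Geo}(\beta_s)$ for a geometric step. The three kinds of variable have variances
\begin{equation}\label{eq:variances}
a_n(a_n-\delta),\qquad \alpha_s(\delta-\alpha_s),\qquad\beta_s(\beta_s+\delta).
\end{equation}
For $x\le y$ set
\[
D_{x,y}=\sum_{x\le n<y}\xi_n-M_t,\qquad F_{x,y}(r)=\PP(D_{x,y}\le r),
\]
so that $\EE D_{x,y}=H(y)-H(x)-m(t)$. Let $\nabla F(r)=(F(r+\delta)-F(r))/\delta$, read as the right derivative when $\delta=0$.

\begin{lemma}\label{lem:rep}
For $x\le y$ and $k\ge0$,
\[
T_k(x,y):=\sum_{z\ge y}(\LL^kP_t)(x,z)=\nabla^kF_{x,y}(0).
\]
In particular, for $y\ge J$ the value $\mu_q(y)$ is unchanged when $a_0,\dots,a_{J-1}$ are permuted.
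\end{lemma}

\begin{proof}
Let $K_r=(I+\delta\LL)^{r/\delta}$ for $r\in\delta\mathbb Z_+$, or $K_r=e^{r\LL}$ for $r\ge0$ when $\delta=0$. This is the kernel of the chain that waits a time $\xi_n$ at site $n$. Averaging $K_r$ over the law of one term of $M_t$ gives $I+\alpha_s\LL$ or $(I-\beta_s\LL)^{-1}$. Hence $K_rP_t=\EE K_{M_t+r}$, and
\[
F_{x,y}(r)=1-\sum_{z<y}(K_rP_t)(x,z).
\]
Now apply $\nabla^k$ at $r=0$. We have $\nabla K_r=\LL K_r$, and the rows of $\LL^kP_t$ have total mass $\mathbf 1_{\{k=0\}}$. This proves the formula. The last assertion holds because $F_{0,y}$ is symmetric in $a_0,\dots,a_{y-1}$.
\end{proof}

\begin{lemma}\label{lem:scale}
We have $\Sigma(t)^2>0$. Put $V_\infty=\sum_n\Var\xi_n+\sup_t\Var M_t$. If $m(t)\to\infty$ and $V_\infty=\infty$, then $\Sigma(t)\to\infty$. Otherwise $\Sigma$ is bounded. In particular, deleting finitely many steps does not affect whether $\Sigma(t)\to\infty$.
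\end{lemma}

\begin{proof}
The function $V(t)=\sum_{n\le Z(t)}\Var\xi_n+\Var M_t$ is non-decreasing. By \eqref{eq:variances},
\[
\Sigma^2=V+\delta\big(H(Z+1)-m\big).
\]
The second term is positive if $\delta>0$, and the first is positive if $\delta=0$. The second term is at most $\delta a_Z\le\delta^2+V$, so $V\le\Sigma^2\le2V+\delta^2$. If $m$ is bounded, then so are $Z$ and $\sum_{s<t}\beta_s^2\le m^2$, and hence so is $\Sigma$. If $m\to\infty$, then $V(t)\to V_\infty$.
\end{proof}

\subsection{Expansion of the kernel}\label{sec:expansion}

In this subsection $(t,\bx)$ is $\varepsilon$-regular, $\varepsilon$ is small in terms of $N$, and implied constants depend only on $N$. Divide all $a_n,\alpha_s,\beta_s$ and $\delta$ by $\Sigma(t)$, and in continuous time divide $t$ as well. This leaves $P_t$, regularity, and both assertions of Theorem~\ref{thm:tail} unchanged. So we assume that $\Sigma(t)=1$.

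Write $m=m(t)$. We have $\delta\le a_0\le\varepsilon$. Also $1=\Sigma^2\le\varepsilon(2m+\varepsilon)$, so $m\ge1/(3\varepsilon)$. Put
\[
u_y=H(y)-m,\qquad \tilde v(u)=v_t(u)-\delta u .
\]
Then $\tilde v(0)=0$, $|\tilde v'|\le\varepsilon$ on $(-\infty,1/\varepsilon]$, and $|\tilde v'|\le1$ everywhere. Let $\varphi_k=(-1)^k\varphi^{(k)}$, which is $\varphi$ times the monic Hermite polynomial of degree $k$, and let $\varphi_{-1}(u)=\int_u^\infty\varphi$.

\begin{proposition}\label{prop:kernel}
Let $0\le k<N$ and $0\le x\le x_N$. Define $f=\lambda_y(\LL^kP_t)(x,y)$ on $[u_y,u_{y+1})$, and $f=0$ to the left of $u_0$. There are numbers $b,\kappa=O(\varepsilon)$ such that the function
\[
g=\varphi_k+b\varphi_{k+1}-\frac\kappa6\varphi_{k+3}+\frac12(\tilde v\varphi_k')'
\]
satisfies
\[
\sup_{u\in\mathbb R}\Big|\int_u^\infty(f-g)\Big|=O(\varepsilon^2),\qquad \|g-\varphi_k\|_1=O(\varepsilon).
\]
Moreover, $\|f\|_1=O(1)$.
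\end{proposition}

\begin{proof}
The bound on $g-\varphi_k$ follows from the bounds on $b$, $\kappa$ and $\tilde v'$. Put
\[
T(u)=\int_u^\infty f,\qquad \Psi(u)=\int_u^\infty g=\varphi_{k-1}+b\varphi_k+\frac12\tilde v\varphi_{k+1}-\frac\kappa6\varphi_{k+2}.
\]
The function $T$ is linear between the nodes $u_y$, and $T(u_y)=T_k(x,y)$.

\textbf{Step 1: moments.} Let $|u_y|\le2\varepsilon^{-1/2}$. Then $H(y)>\varepsilon\ge H(x)$, so $y>x$. Each centred summand $Y$ of $D_{x,y}$ has variance $w\le2\varepsilon^2$. It also satisfies $\EE Y^4=O(\varepsilon^2w)$. Indeed, $|Y|\le\delta$ for a Bernoulli summand, and $\EE Y^4=w(9w+\delta^2)$ for the others. By Cauchy--Schwarz, $\EE|Y|^3=O(\varepsilon w)$.

Let $\sigma^2$ and $\kappa_y$ be the variance and third cumulant of $D_{x,y}$. By \eqref{eq:variances},
\[
\sigma^2=\sum_{x\le n<y}a_n^2+\sum_{s<t}(\beta_s^2-\alpha_s^2)-\delta\big(u_y-H(x)\big).
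\]
Now $\sum_{n<y}a_n^2=\int_0^{H(y)}\mathsf a$, while $a_Z^2$, $\sum_{n<x}a_n^2$ and $\delta H(x)$ are at most $\varepsilon^2$. The third cumulant of $\xi_n$ is $O(\varepsilon^2a_n)$. Hence, with $\kappa=\kappa_Z=O(\varepsilon)$,
\begin{equation}\label{eq:cumulants}
\sigma^2=1+\tilde v(u_y)+O(\varepsilon^2)\in[\tfrac12,2],\qquad \kappa_y=\kappa+O\big(\varepsilon^2(1+|u_y|)\big).
\end{equation}

\textbf{Step 2: Fourier inversion.} Let $\chi$ be the characteristic function of $D_{x,y}-\EE D_{x,y}$. Put
\[
s(\theta)=\frac2\delta\sin\frac{\delta\theta}2,\qquad b=H(x)+\frac{(k+1)\delta}2,\qquad\omega=u_y-b .
\]
When $\delta=0$, read $s(\theta)=\theta$ and $\pi/\delta=\infty$. We claim that
\begin{equation}\label{eq:inversion}
T_k(x,y)=\frac12\mathbf 1_{\{k=0\}}+\frac1{2\pi}\int_{|\theta|\le\pi/\delta}\operatorname{Re}\Big[(-\ii s(\theta))^{k-1}e^{\ii\omega\theta}\chi(\theta)\Big]\dd\theta .
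\end{equation}
For $k\ge1$, use Lemma~\ref{lem:rep}, the inversion formula for $\nabla F_{x,y}$, and the identity $\nabla e^{-\ii\theta r}=-\ii s(\theta)e^{-\ii\theta(r+\delta/2)}$. When $\delta=0$, the required integrability is \eqref{eq:decay} below. For $k=0=\delta$, the claim is the usual inversion formula for a continuous distribution function. For $k=0<\delta$, average over $j=D_{x,y}/\delta$ in the Dirichlet kernel identity
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sin((j-\frac12)\theta)}{\sin(\theta/2)}\dd\theta=\sgn(j-\tfrac12),\qquad j\in\mathbb Z.
\]

The characteristic function of a summand of variance $w$ has squared modulus $1-ws(\theta)^2$ in the Bernoulli case and $(1+ws(\theta)^2)^{-1}$ otherwise. Both are at most $(1+ws(\theta)^2)^{-1}$. Take $n=N+3$. Since $w\le1/(4n)$, concavity gives $\log(1+ws^2)\ge4nw\log(1+s^2/(4n))$. We sum over the summands and use $\sigma^2\ge1/2$ and $|s(\theta)|\ge2|\theta|/\pi$. This gives
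\begin{equation}\label{eq:decay}
|\chi(\theta)|\le\Big(1+\frac{s(\theta)^2}{4n}\Big)^{-n}=O(|\theta|^{-2n}),\qquad|\theta|\le\pi/\delta .
\end{equation}
So the range $|\theta|>\varepsilon^{-1/3}$ contributes $O(\varepsilon^2)$ to \eqref{eq:inversion}.

For $|\theta|\le\varepsilon^{-1/3}$, the moment bounds give $\log\chi=-\sigma^2\theta^2/2-\ii\kappa_y\theta^3/6+O(\varepsilon^2\theta^4)$. Also $s(\theta)=\theta(1+O(\varepsilon^2\theta^2))$. Thus
\[
(-\ii s)^{k-1}\chi=(-\ii\theta)^{k-1}e^{-\sigma^2\theta^2/2}\Big(1-\frac{\kappa_y}6(-\ii\theta)^3+O\big(\varepsilon^2(\theta^2+\theta^6)\big)\Big).
\]
The error is integrable at $0$ even when $k=0$. With $G_k(\omega,\sigma^2)=\sigma^{-k}\varphi_{k-1}(\omega/\sigma)$, integration gives
\[
T_k(x,y)=G_k(\omega,\sigma^2)-\frac{\kappa_y}6G_{k+3}(\omega,\sigma^2)+O(\varepsilon^2).
\]
We have $\partial_\omega G_k=-G_{k+1}$ and $\partial_{\sigma^2}G_k=\frac12G_{k+2}$. Expand around $(u_y,1)$ using \eqref{eq:cumulants}. The increments are $O(\varepsilon(1+|u_y|))$, and powers of $|u_y|$ are absorbed by the Gaussian decay of $G_j$ for $j\ge1$. We obtain $T(u_y)=\Psi(u_y)+O(\varepsilon^2)$.

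These nodes are at most $\varepsilon$ apart. The function $\varphi_{k-1}$ has bounded second derivative, and $\Psi-\varphi_{k-1}$ has Lipschitz constant $O(\varepsilon)$. So linear interpolation costs $O(\varepsilon^2)$, and
\begin{equation}\label{eq:window}
T(u)=\Psi(u)+O(\varepsilon^2),\qquad|u|\le\varepsilon^{-1/2}.
\end{equation}

\textbf{Step 3: outside the window.} The function $\varphi_k$ has $k$ simple real zeros. Fix $k+1$ disjoint compact intervals on which its signs alternate. By \eqref{eq:window}, the integrals of $f$ over these intervals also alternate in sign. By \textbf{(VD)}, $f$ has no further sign change. Hence $T$ is monotone on each of the two half-lines $|u|\ge\varepsilon^{-1/2}$.

The functions $T$ and $\Psi$ have the same limits, namely $\mathbf 1_{\{k=0\}}$ at $-\infty$ and $0$ at $+\infty$. On each half-line, $\Psi$ is within $O(\varepsilon^2)$ of its limit. By monotonicity and \eqref{eq:window} at the endpoint, so is $T$. Therefore \eqref{eq:window} holds on all of $\mathbb R$. Finally, $T$ has at most $k+1$ intervals of monotonicity, so $\|f\|_1\le2(k+1)\sup|T|=O(1)$.
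\end{proof}

\subsection{Smoothing by large geometric steps}

We now drop the normalisation $\Sigma(t)=1$ and assume that $A=\sup_na_n<\infty$. For $f:\mathbb Z_+\to\mathbb R$ put $f(-1)=0$ and $\mathsf Df(y)=(f(y)-f(y-1))/a_y$. The following is a quantitative form of Rolle's theorem.

\begin{lemma}\label{lem:rolle}
Given $p\in\mathbb N$ and $K>0$, there is $b>0$ with the following property. Suppose that $f(y_0)=1$ for some $y_0$, that $\sum_ya_y|f(y)|\le K$, and that $b_1,\dots,b_p\in(0,b]$. Then $\prod_{k=1}^p(\mathsf D+b_k)f$ has at least $p$ sign changes.
\end{lemma}

\begin{proof}
Let $g_0=f$ and $g_k=(\mathsf D+b_k)g_{k-1}$. For a given $k$, put $\pi_y=\prod_{n\le y}(1+b_ka_n)$. Telescoping gives, for $-1\le y<y'$,
\begin{equation}\label{eq:telescope}
\pi_{y'}g_{k-1}(y')-\pi_yg_{k-1}(y)=\sum_{y<n\le y'}a_n\pi_{n-1}g_k(n).
\end{equation}
By the \emph{length} of an interval of sites we mean the sum of its $a_n$. If $(y,y']$ has length at most $R$, then $1\le\pi_{y'}/\pi_y\le e^{bR}$. Only finitely many such bounds $R$ are used below, and they depend only on $p,K,A$. We choose $b$ so that $e^{bR}\le2$ for all of them.

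\emph{Claim.} For $c>0$ there is $R_k(c)$ such that, for small $b$, neither $g_k>c$ nor $g_k<-c$ can hold throughout an interval of length at least $R_k(c)$.

For $k=0$ take $R_0(c)=K/c$. For $k\ge1$ put $R'=R_{k-1}(1)$ and $R_k(c)=2(R'+A)+4/c$. Suppose that $g_k>c$ on such an interval. We may shorten it to length at most $R_k(c)+A$. Consider an initial and a final piece of it, with lengths in $[R',R'+A]$. By induction they contain sites $y$ and $y'$ with $g_{k-1}(y)\ge-1$ and $g_{k-1}(y')\le1$. The left side of \eqref{eq:telescope} is then at most $3\pi_y$, while the right side is at least $4\pi_y$. The case $g_k<-c$ is symmetric, so the claim follows.

We now show by induction on $k$ that there are $c_k>0$, depending only on $k,K,A$, and sites $y_0<\dots<y_k$ such that
\[
(-1)^jg_k(y_j)>0\quad(0\le j\le k),\qquad(-1)^kg_k(y_k)\ge c_k .
\]
For $k=0$ this holds with $c_0=1$. Assume it for $k$, and use \eqref{eq:telescope} with index $k+1$. Setting $y_{-1}=-1$, it shows that each $(y_{j-1},y_j]$ contains a site where $(-1)^jg_{k+1}>0$.

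By the claim there is $y'>y_k$ with $(-1)^kg_k(y')\le c_k/4$ such that $(y_k,y']$ has length at most $R=R_k(c_k/4)+A$. Then
\[
\sum_{y_k<n\le y'}a_n\pi_{n-1}(-1)^{k+1}g_{k+1}(n)\ge\frac{c_k}2\pi_{y_k}.
\]
So some site of $(y_k,y']$ has $(-1)^{k+1}g_{k+1}\ge c_k/(4R)=:c_{k+1}$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:smoothing}
Suppose that $\sup_na_n<\infty$ and $\sup_s\beta_s=\infty$. For all $d\in\mathbb Z_+$ and $\eta>0$ there is $t_0$ such that $\|\mu_q\LL\|_1\le\eta\|\mu_q\|_1$ whenever $t\ge t_0$ and $\deg q\le d$.
\end{proposition}

\begin{proof}
Take $b$ from Lemma~\ref{lem:rolle} with $p=d+1$ and $K=2(d+2)/\eta$. Choose distinct steps $s_1,\dots,s_p$ with $\beta_{s_k}\ge1/b$, and let $t_0$ exceed all of them. We may assume $\mu_q\ne0$.

Put $f(y)=\mu_q(y)/a_y$. Then $(\mu_q\LL)(y)=-a_y\mathsf Df(y)$, so $f(y)=-\sum_{z\le y}(\mu_q\LL)(z)$. Since $\mu_q\LL$ has total mass zero, $f(y)\to0$. After multiplying $q$ by a constant, we may therefore assume that $\max f=\max|f|=1$. By \textbf{(VD)}, $\mu_q\LL$ has at most $d+1$ sign changes. Its partial sums lie in $[-1,1]$, so $\|\mu_q\LL\|_1\le2(d+2)$.

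Let $P_t'$ be the product $P_t$ with the steps $s_1,\dots,s_p$ deleted. All step kernels commute, so
\[
a_y\Big[\prod_{k=1}^p(1+\beta_{s_k}\mathsf D)f\Big](y)=\Big[\mu_q\prod_{k=1}^p(I-\beta_{s_k}\LL)\Big](y)=(q(\LL)P_t')(0,y).
\]
By \textbf{(VD)} for $P_t'$, this sequence has at most $d<p$ sign changes. Lemma~\ref{lem:rolle} thus forces $\|\mu_q\|_1=\sum_ya_y|f(y)|>K$.
\end{proof}

\section{The Karlin--McGregor semigroup}\label{sec:KM}

\subsection{Decoupling initial data}

The weights in the next proof, and the harmonicity of $\hN$, come from \cite{As1,As2}. We include proofs because our rates are unrestricted.

\begin{lemma}\label{lem:mean}
For each $\bx\in\Wd^N$ we have $\hN(\bx)>0$, and there is a random vector $\zeta\in\{0,\dots,x_N\}^N$ such that, for all functions $f_1,\dots,f_N$ on $\mathbb Z_+$,
\begin{equation}\label{eq:mean}
\det\big(f_j(x_i)\big)=\hN(\bx)\,\EE\det\big((\LL^{i-1}f_j)(\zeta_i)\big).
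\end{equation}
The function $\hN$ is unbounded for $N\ge2$, and $\EE_\bx[\hN(\mathbf X(t));\TT>t]=\hN(\bx)$.
\end{lemma}

\begin{proof}
Subtract consecutive rows and use $f(x_{i+1})-f(x_i)=\sum_{x_i\le z<x_{i+1}}a_z\LL f(z)$. The determinant becomes a sum over $\bz$ with $x_i\le z_i<x_{i+1}$, with weights $\prod_ia_{z_i}$. Each term is a determinant with rows $f(x_1),\LL f(z_1),\dots,\LL f(z_{N-1})$, where $f=(f_1,\dots,f_N)$. Repeat this on the last $N-1$ rows, and so on.

The result is a finite sum of determinants $\det((\LL^{i-1}f_j)(\zeta_i))$, with positive weights that do not depend on $f$. To find the total weight, take $f_j=\mathfrak e_{j-1}$. Since $\LL\mathfrak e_k=\mathfrak e_{k-1}$, every determinant is then $1$. So the total weight is $\hN(\bx)$, which proves positivity and \eqref{eq:mean}.

The first step also gives $\hN(\bx)=\sum_\bz\mathfrak h_{N-1}(\bz)\prod_ia_{z_i}$. So every $\mathfrak h_n$ is non-decreasing in its last coordinate. Keeping only $z_i=x_i$ for $i\le N-2$, we get $\hN(\bx)\ge c\,(H(x_N)-H(x_{N-1}))$ with $c>0$ independent of $x_N$. Hence $\hN$ is unbounded.

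In continuous time, $\PP_x(\mathscr X(t)>n)=\lambda_n\int_0^tP_s(x,n)\dd s$ for $n\ge x$. Multiply by $a_n\mathfrak e_{k-1}(n)=\mathfrak e_k(n+1)-\mathfrak e_k(n)$ and sum over $n$. By Tonelli's theorem, $P_t\mathfrak e_k=\mathfrak e_k+\int_0^tP_s\mathfrak e_{k-1}\dd s$. Thus $P_t\mathfrak e_k=\sum_{j\le k}t^j\mathfrak e_{k-j}/j!$. A geometric step is an exponential mixture of these kernels, and a Bernoulli step sends $\mathfrak e_k$ to $\mathfrak e_k+\alpha_s\mathfrak e_{k-1}$. In every case $P_t$ acts unitriangularly on $\mathfrak e_0,\dots,\mathfrak e_{N-1}$. The last assertion now follows from \eqref{eq:KM} and the Cauchy--Binet formula.
\end{proof}

\subsection{Gaussian integrals}

Let $\sgn(\bu)$ be the sign of the permutation that sorts $\bu$, and $0$ if two coordinates agree. For $\mathbf r\in(\mathbb R\cup\{\infty\})^N$ put
\[
B=\{\bu\in\Wc^N:u_j<r_j\ \forall j\},\qquad \mathcal S_B(f_1,\dots,f_N)=\int_B\det\big(f_i(u_j)\big)\dd\bu .
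\]
We write $\mathcal S$ when $B=\Wc^N$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(i)] For integrable $f_i$ and each $l$,
\[
|\mathcal S_B(f_1,\dots,f_N)|\le4N\sup_u\Big|\int_u^\infty f_l\Big|\prod_{i\ne l}\|f_i\|_1 .
\]
\item[(ii)] $\mathcal S(\varphi_0,\dots,\varphi_{N-1})=\AN$, and $\mathcal S(\varphi_{k_1},\dots,\varphi_{k_N})=0$ if $\sum_ik_i-\dN$ is odd.
\item[(iii)] For every Lipschitz function $v$,
\[
\frac12\sum_{k=0}^{N-1}\mathcal S\big(\varphi_0,\dots,(v\varphi_k')',\dots,\varphi_{N-1}\big)=-\frac{\dN}2\AN\int v\,\dd\nu_N ,
\]
where $(v\varphi_k')'$ takes the place of $\varphi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding the determinant gives $\mathcal S_B=\int_{\mathbb R^N}\sgn(\bu)\mathbf 1_B(\bu^\uparrow)\prod_if_i(u_i)\dd\bu$, where $\bu^\uparrow$ is the sorted vector. With the other variables fixed, $u_l\mapsto\sgn(\bu)\mathbf 1_B(\bu^\uparrow)$ is a step function with at most $2N$ pieces and values in $\{0,\pm1\}$. Integrate in $u_l$ first.

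(ii) The function $\mathcal D(\bu)=\det(\varphi_{i-1}(u_j))$ equals $\Delta(\bu)\prod_j\varphi(u_j)$, so the first claim is Mehta's integral. For the second, substitute $\bu\mapsto-\bu$ and use $\sgn(-\bu)=(-1)^{\dN}\sgn(\bu)$ and $\varphi_k(-u)=(-1)^k\varphi_k(u)$.

(iii) The left side equals $\frac12\int_{\Wc^N}\sum_j\partial_j(v(u_j)\partial_j\mathcal D)\dd\bu$. Integrating the $j$-th term in $u_j$ leaves only boundary terms. On the face $u_j=u_{j+1}=u$, with remaining coordinates $\bz$, the integrand is
\[
\frac12v(u)(\partial_j-\partial_{j+1})\mathcal D=-v(u)\,\varphi(u)^2\Delta(\bz)\prod_l(u-z_l)^2\varphi(z_l).
\]
The $N-1$ faces correspond to the possible positions of $u$ among the $z_l$. So the left side equals $-\int v\,w_N$, with $w_N$ as in \eqref{eq:w}.

To find $\int w_N$, take $v\equiv1$. The functions $\sigma^{-k-1}\varphi_k(\cdot/\sigma)$ solve the heat equation $\partial_{\sigma^2}=\frac12\partial_u^2$, and $\mathcal S$ takes the value $\sigma^{-\dN}\AN$ on them. The left side is the derivative of this value with respect to $\sigma^2$ at $1$. Hence $\int w_N=\dN\AN/2$.
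\end{proof}

\subsection{Ratio limits}

Define a linear functional $\ell_t$ on alternating polynomials in $z_1,\dots,z_N$ by
\begin{equation}\label{eq:ell}
\ell_t\big(\det(q_i(z_j))\big)=\sum_{\by\in\Wd^N}\det\big(\mu_{q_i}(y_j)\big).
\end{equation}
This is well defined because the right side is multilinear and alternating in $q_1,\dots,q_N$. Put
\[
\varrho_x(z)=\prod_{n<x}(1+a_nz),\qquad R_\bx=\det\big(\varrho_{x_i}(z_j)\big),\qquad S_\bx=\det\big(z_j^{x_i}\big),\qquad p_1=\sum_jz_j .
\]
The $\varrho_x$ are the characteristic polynomials of \cite{As2,AN}, up to the sign of the variable. Write $|\bx|=\sum_ix_i$. For $\bx\in\Wd^N$, the polynomial $R_\bx$ is a positive multiple of $S_\bx$ plus a combination of the $S_\bk$ with $|\bk|<|\bx|$. So the $R_\bx$ form a basis of the alternating polynomials. The coefficient of $S_\bo=\Delta$ in $R_\bx$ is $\hN(\bx)$, that is, $(R_\bx/\Delta)(0)=\hN(\bx)$.

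Row $n$ of $I+a_n\LL$ is the unit mass at $n+1$. Hence $\mu_{\varrho_x}=P_t(x,\cdot)$, and \eqref{eq:KM} gives
\[
\ell_t(R_\bx)=Q_\bx(t),\qquad\ell_t(\Delta)=c_N(t).
\]
Consequently, $Q_\bx(t)\sim\hN(\bx)c_N(t)$ for all $\bx$ if and only if
\begin{equation}\label{eq:ratio}
\frac{\ell_t(F\Delta)}{\ell_t(\Delta)}\longrightarrow F(0)\qquad\text{for every symmetric polynomial }F .
\end{equation}

Let $\be_i$ be the coordinate vectors, and set $Q_\bx=0$ for $\bx\notin\Wd^N$.

\begin{lemma}\label{lem:super}
In every environment, for $\bx\in\Wd^N$,
\begin{equation}\label{eq:super}
\ell_t(p_1R_\bx)=\sum_i\lambda_{x_i}\big(Q_{\bx+\be_i}(t)-Q_\bx(t)\big)\le0 .
\end{equation}
If $\by\in\Wd^N$ and $y_i\ge x_i$ for all $i$, then $Q_\by(t)\le C_{\bx,\by}Q_\bx(t)$ for all $t$.
\end{lemma}

\begin{proof}
The equality follows from $z\varrho_x=\lambda_x(\varrho_{x+1}-\varrho_x)$. The kernel $e^{r\LL}$ commutes with $P_t$, in discrete time as well. By Cauchy--Binet the corresponding killed kernels \eqref{eq:KM} commute too. They are substochastic, so
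\[
\sum_{\by\in\Wd^N}\det\big(e^{r\LL}(x_i,y_j)\big)Q_\by(t)\le Q_\bx(t).
\]
Keep only the terms $\by=\bx$ and $\by=\bx+\be_i$, and differentiate at $r=0$. This proves the inequality. In particular $\lambda_{x_i}Q_{\bx+\be_i}\le(\sum_j\lambda_{x_j})Q_\bx$. Iterating this, and moving the highest particle first, gives the last assertion.
\end{proof}

\begin{proposition}[Deep traps]\label{prop:traps}
If $\sup_na_n=\infty$ and $m(t)\to\infty$, then \eqref{eq:ratio} holds.
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=1$ there is nothing to prove, since $Q_x\equiv1\equiv\mathfrak h_1$.

\textbf{Step 1: no particle stays behind.} We show that, for fixed $\bx$ and $J\ge1$,
\begin{equation}\label{eq:stuck}
\PP_\bx(\TT>t,\ \mathscr X_1(t)<J)=o(c_N(t)).
\end{equation}
Choose a site $n$ and a number $w$ with $\lambda_n<w<\min_{k<J}\lambda_k$. Then $\delta w<1$. Put $\psi_t(w)=e^{-tw}$ in continuous time, and $\psi_t(w)=\prod_{s<t}(1-\alpha_sw)/(1+\beta_sw)$ in discrete time.

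Define $\theta>0$ by $e^{-\theta\delta}=1-\delta w$, with $\theta=w$ if $\delta=0$. Then $\EE e^{-\theta M_t}=\psi_t(w)$, and $\EE e^{\theta\xi_k}=(1-a_kw)^{-1}$ for $k<J$. Lemma~\ref{lem:rep} and Markov's inequality give $\PP_{x_1}(\mathscr X(t)<J)\le C\psi_t(w)$. By independence, the left side of \eqref{eq:stuck} is at most $C\psi_t(w)Q_{(x_2,\dots,x_N)}(t)$.

For a lower bound on $c_N$, use Lemma~\ref{lem:super} and then keep the lowest particle at $n$:
\[
c_N(t)\ge c\,Q_{(n,\dots,n+N-1)}(t)\ge c\,\psi_t(\lambda_n)\,Q_{(n+1,\dots,n+N-1)}(t).
\]
The two $(N-1)$-particle probabilities are comparable, by the induction hypothesis. It remains to check that $\psi_t(w)/\psi_t(\lambda_n)\to0$. This is clear in continuous time. In discrete time, step $s$ contributes a factor of at most $1-c'\min(\alpha_s+\beta_s,1)$ with $c'>0$, and $m(t)\to\infty$.

\textbf{Step 2: positivity.} By Lemma~\ref{lem:super}, $\ell_t(R_\bx)/\ell_t(\Delta)$ is bounded for each $\bx$. So it suffices to identify every pointwise subsequential limit $\ell$ of $\ell_t/\ell_t(\Delta)$. Let $\ell_t^J$ be defined by \eqref{eq:ell} with the sum restricted to $y_1\ge J$. By \eqref{eq:stuck} and linearity, $\ell_t^J/\ell_t(\Delta)$ has the same limit $\ell$.

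Permute $a_0,\dots,a_{J-1}$, and mark the objects of the new environment by a star. By Lemma~\ref{lem:rep}, the functional $\ell_t^J$ does not change. Therefore
\[
\ell_t^J(R^*_\bk)=\PP^*_\bk(\TT>t,\ \mathscr X_1(t)\ge J)\ge0,
\]
and $\ell(R_\bk^*)\ge0$. Since the $a_n$ are unbounded, we can choose $J$ and the permutation so that $a_0^*,\dots,a^*_{k_N-1}$ are all as large as we wish. For $k\le k_N$, the polynomial $\varrho_k^*(z)/\prod_{n<k}a_n^*=\prod_{n<k}(z+1/a_n^*)$ is then as close as we wish to $z^k$. Hence
\[
\ell(S_\bk)\ge0\qquad\text{for all }\bk\in\Wd^N .
\]

\textbf{Step 3: conclusion.} We show by induction on $|\bk|$ that $\ell(S_\bk)=0$ for $\bk\ne\bo$. Such a $\bk$ has the form $\bx+\be_l$ with $\bx\in\Wd^N$. We have $p_1S_\by=\sum_iS_{\by+\be_i}$, where terms with a repeated exponent vanish. So $p_1R_\bx$ is a positive multiple of $\sum_iS_{\bx+\be_i}$, plus a combination of the $S_\by$ with $\dN<|\by|<|\bk|$.

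By the induction hypothesis, $\ell$ vanishes on the latter. So \eqref{eq:super} gives $\sum_i\ell(S_{\bx+\be_i})\le0$. Each term is non-negative by Step~2, hence zero. Together with $\ell(\Delta)=1$, this is \eqref{eq:ratio}.
\end{proof}

Let $E_k(t)$ be the minimum of $\|\mu_q\|_1$ over monic polynomials $q$ of degree $k$. It is a distance to a finite-dimensional subspace, so it is attained, say at $q_k$.

\begin{lemma}\label{lem:extremal}
In every environment, $\frac1{N!}\prod_{k<N}E_k(t)\le c_N(t)\le\prod_{k<N}E_k(t)$.
\end{lemma}

\begin{proof}
Row operations give $\det(\mu_{q_{i-1}}(y_j))=\det(P_t(i-1,y_j))/\hN(\bo)\ge0$. The sum of these determinants over $\by\in\Wd^N$ is $c_N(t)$. Expanding them gives the upper bound.

By the Hahn--Banach theorem there are sequences $\phi_k$ with $\sup|\phi_k|\le1$ such that $\langle\mu_{q_k},\phi_k\rangle=E_k$ and $\langle\mu_q,\phi_k\rangle=0$ for $\deg q<k$. By triangularity and Cauchy--Binet,
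\[
\prod_{k<N}E_k=\sum_{\by\in\Wd^N}\det\big(\mu_{q_{i-1}}(y_j)\big)\det\big(\phi_{i-1}(y_j)\big)\le N!\,c_N(t).\qedhere
\]
\end{proof}

\begin{proposition}[Large geometric steps]\label{prop:large}
If $\sup_na_n<\infty$ and $\sup_s\beta_s=\infty$, then \eqref{eq:ratio} holds.
\end{proposition}

\begin{proof}
Let $F=\sum_{\bk\in\mathbb Z_+^N}F_\bk\prod_iz_i^{k_i}$ be a symmetric polynomial. Since $\Delta=\det(q_{i-1}(z_j))$, symmetry gives $F\Delta=\sum_\bk F_\bk\det(z_j^{k_i}q_{i-1}(z_j))$. By \eqref{eq:ell},
\[
|\ell_t(F\Delta)-F(0)\ell_t(\Delta)|\le\sum_{\bk\ne0}|F_\bk|\prod_{i=1}^N\|\mu_{q_{i-1}}\LL^{k_i}\|_1 .
\]
Proposition~\ref{prop:smoothing} is uniform over polynomials of bounded degree, so the right side is $o(\prod_{k<N}E_k(t))$. By Lemma~\ref{lem:extremal}, this is $o(c_N(t))$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:tail}}

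Normalise $\Sigma(t)=1$ as in Section~\ref{sec:expansion}. We have $|v_t(u)|\le\varepsilon|u|$ for $u\le1/\varepsilon$, and $|v_t(u)|\le u\le\varepsilon u^2$ for larger $u$. Hence $\Theta_N(t)=O(\varepsilon)$.

Apply \eqref{eq:mean} to the functions $P_t(\cdot,y_j)$ and sum over $\by$. Let $f_i$ and $g_i$ be the functions of Proposition~\ref{prop:kernel} for $k=i-1$ and $x=\zeta_i$. The $f_i$ are constant on the cells $[u_y,u_{y+1})$, so their determinant vanishes when two arguments share a cell. We obtain the exact identity
\[
Q_\bx(t)=\hN(\bx)\,\EE\,\mathcal S(f_1,\dots,f_N).
\]
Replace the $f_i$ by the $g_i$ one at a time. By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:gauss}(i), this costs $O(\varepsilon^2)$.

Next expand $\mathcal S(g_1,\dots,g_N)$ multilinearly around $(\varphi_0,\dots,\varphi_{N-1})$. Terms containing two or more corrections are $O(\varepsilon^2)$. The terms linear in $b$ or $\kappa$ raise one index by $1$ or $3$, so they vanish by Lemma~\ref{lem:gauss}(ii). By Lemma~\ref{lem:gauss}(iii), what remains is
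\[
\mathcal S(f_1,\dots,f_N)=\AN\Big(1-\frac{\dN}2\int\tilde v\,\dd\nu_N\Big)+O(\varepsilon^2),
\]
uniformly in $\zeta$. Since $\nu_N$ is symmetric, $\int\tilde v\,\dd\nu_N=\Theta_N(t)$. This proves \eqref{eq:main}.

For \eqref{eq:GOE}, let $r_j'$ be the smallest node strictly greater than $r_j$, and define $B$ from $\mathbf r'$. The same identity, with $f_i$ then replaced by $\varphi_{i-1}$, gives
\begin{align*}
\PP_\bx(U_j\le r_j\ \forall j,\ \TT>t)&=\hN(\bx)\,\EE\,\mathcal S_B(f_1,\dots,f_N)\\
&=\hN(\bx)\big(\AN\mathrm{GOE}_N(B)+O(\varepsilon)\big).
\end{align*}
For each $j$, either $r_j'-r_j\le\varepsilon$, or both numbers lie on the same side outside $[-\varepsilon^{-1/2},\varepsilon^{-1/2}]$. So replacing $\mathbf r'$ by $\mathbf r$ changes $\mathrm{GOE}_N(B)$ by $O(\varepsilon)$. Dividing by $Q_\bx(t)$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

\textbf{Case (i).} By Lemma~\ref{lem:scale}, $m(t)\to\infty$. If the $a_n$ and $\beta_s$ are bounded, then $(t,\bx)$ is $\varepsilon$-regular with $\varepsilon=C_\bx/\Sigma(t)$, and Theorem~\ref{thm:tail} gives \eqref{eq:ratio}. Every other environment is covered by Proposition~\ref{prop:traps} or Proposition~\ref{prop:large}. Thus $Q_\bx(t)\sim\hN(\bx)c_N(t)$. Since $Q_\bx\le1$ and $\hN$ is unbounded, $c_N(t)\to0$.

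Use a superscript $(r)$ for the objects built from the evolution between times $r$ and $t$. We claim that
\begin{equation}\label{eq:shift}
Q^{(r)}_\by(t)\sim\hN(\by)c_N(t),\qquad\by\in\Wd^N .
\end{equation}
In continuous time, the backward equation and \eqref{eq:super} give
\begin{equation}\label{eq:derivative}
c_N'(t)=\ell_t(p_1\Delta).
\end{equation}
This is $o(c_N(t))$ by \eqref{eq:ratio}. Hence $c_N(t-r)\sim c_N(t)$, which gives \eqref{eq:shift}.

In discrete time, Lemma~\ref{lem:scale} shows that every shifted environment is again in case (i), so \eqref{eq:ratio} holds for it. The identity $(I-\beta_r\LL)P_t^{(r)}=(I+\alpha_r\LL)P_t^{(r+1)}$ gives
\[
\ell_t^{(r)}\Big(\Delta\prod_j(1-\beta_rz_j)\Big)=\ell_t^{(r+1)}\Big(\Delta\prod_j(1+\alpha_rz_j)\Big).
\]
Hence $c_N^{(r)}(t)\sim c_N^{(r+1)}(t)$, and \eqref{eq:shift} follows.

By the Markov property, the conditioned law up to time $r$ has density $\mathbf 1_{\{\TT>r\}}Q^{(r)}_{\mathbf X(r)}(t)/Q_\bx(t)$. By \eqref{eq:shift}, this converges pointwise to $\mathbf 1_{\{\TT>r\}}\hN(\mathbf X(r))/\hN(\bx)$. The limit has mean one by Lemma~\ref{lem:mean}. Scheff\'e's lemma gives convergence in total variation. This last step is standard, see for instance \cite{Shiatis}.

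\textbf{Case (ii).} We first show that the laws of $H(\mathscr X(t))-H(x)-m(t)$ under $\PP_x$ are tight, uniformly in $x$ and $t$. If $m$ is bounded, this follows from Markov's inequality. Indeed, $H(\mathscr X(t))-H(x)$ is non-negative, and it has mean $m(t)$ by the proof of Lemma~\ref{lem:mean}, since $H=\mathfrak e_1$.

Otherwise $V_\infty<\infty$ by Lemma~\ref{lem:scale}. Then $A=\sup_na_n<\infty$, and every $D_{x,y}$ has variance at most $V_\infty$. By Lemma~\ref{lem:rep}, $\PP_x(\mathscr X(t)\ge y)=\PP(D_{x,y}\le0)$. Chebyshev's inequality gives
\[
\PP_x\big(|H(\mathscr X(t))-H(x)-m(t)|>K+A\big)\le2V_\infty/K^2 .
\]

Given $\bx$, choose $\by$ with $y_i\ge x_i$ and with all gaps $H(y_{i+1})-H(y_i)$ large. By tightness we can arrange that $\PP_\by(\mathbf X(t)\in\Wd^N)\ge3/4$ for all $t$. By \eqref{eq:KM},
\[
Q_\by(t)=\EE_\by\sgn(\mathbf X(t))\ge2\PP_\by(\mathbf X(t)\in\Wd^N)-1\ge\tfrac12 .
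\]
Lemma~\ref{lem:super} now gives $\inf_tQ_\bx(t)>0$. A bounded positive function cannot be proportional to the unbounded function $\hN$.\qed

\subsection{Proof of Corollary~\ref{cor:bounded}}

Under \textbf{(A1)} we have $m(t)\asymp Z(t)\asymp t$. With $\delta=\sup_s\alpha_s$, the variances $a_n(a_n-\delta)$ are bounded below. The proof of Lemma~\ref{lem:scale} then gives $\Sigma(t)^2\asymp t$. So $(t,\bx)$ is $\varepsilon$-regular with $\varepsilon=Cx_N/\sqrt t$, and Theorem~\ref{thm:tail} gives the expansion. Also $|v_t(u)|\le|u|\sup_na_n/\Sigma(t)$, so $\Theta_N(t)=O(t^{-1/2})$.

For (a), let $a_n=2$ if $8^j\le n<8^j+4^j$ for some $j\ge1$, and $a_n=1$ otherwise. Then \textbf{(A1)} holds, and \textbf{(A2)} holds with $\Lambda=1$. At $t_j=H(8^j)$ we have $\Sigma(t_j)^2\sim t_j\sim8^j$, so $\Sigma(t_j)=o(4^j)$. Hence $\Sigma(t_j)v_{t_j}(u)\to u+\max(u,0)$, and these functions are bounded by $2|u|$. Therefore
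\[
\sqrt{t_j}\,\Theta_N(t_j)\longrightarrow\int_0^\infty u\,\nu_N(\dd u)>0 .
\]

For (b), let $\bo'=\bo+\be_N$ and $\bar\lambda=\sum_{n<N}\lambda_n$. As in Lemma~\ref{lem:super}, $p_1R_\bo=\lambda_{N-1}R_{\bo'}-\bar\lambda R_\bo$. Dividing by $\Delta$ and evaluating at $0$ gives $\lambda_{N-1}\hN(\bo')=\bar\lambda\hN(\bo)$. Applying $\ell_t$ instead and using \eqref{eq:derivative}, we get
\[
\frac{Q_{\bo'}(t)}{\hN(\bo')}-\frac{Q_\bo(t)}{\hN(\bo)}=\frac{c_N'(t)}{\bar\lambda}.
\]
A function $c$ as in (b) would thus force $c_N'/c_N=o(1/t)$, and so $c_N(t)=t^{-o(1)}$. This contradicts $c_N(t)\asymp t^{-\dN/2}$.\qed

\subsection{Proof of Corollary~\ref{cor:feller}}

Write $\sigma_n^2=\sum_{k\le n}a_k^2$, so that $\Sigma(t)=\sigma_{Z(t)}$. Assume \eqref{eq:feller}, and fix $\bx$ and $\varepsilon>0$. Both $H(x_N)/\Sigma(t)$ and $\max_{n\le Z}a_n/\Sigma(t)$ tend to zero, and so does $\eta=\sup_{n>Z}a_n/\sigma_n$. If $n>Z$ and $H(n)\le t+\Sigma/\varepsilon$, then
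\[
\sigma_n^2-\Sigma^2\le\eta\sigma_n\big(H(n)-H(Z+1)\big)+\eta^2\sigma_n^2\le(\eta/\varepsilon+\eta^2)\sigma_n^2 .
\]
For large $t$ this gives $\sigma_n\le2\Sigma$, and then $a_n\le2\eta\Sigma\le\varepsilon\Sigma$. So $(t,\bx)$ is eventually $\varepsilon$-regular. As $\varepsilon$ is arbitrary, Theorem~\ref{thm:tail} gives the formula.

Conversely, suppose that the formula holds for every $\bx$. Since $Q_\bx\le1$ and $\hN$ is unbounded, $\sigma_n\to\infty$. The function $Q_\bx$ is continuous, while $\Sigma$ jumps from $\sigma_{n-1}$ to $\sigma_n$ at $t=H(n)$. Hence $\sigma_n/\sigma_{n-1}\to1$, which is the second condition in \eqref{eq:feller}.\qed

\end{document}
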